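\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\title{One band determines a periodic relativistic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arbitrarily small piece of a single band function of
$(-\Delta+m^2)^{\alpha/2}+V$ determines the periodic potential $V$ up to
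translation and inversion. We prove this for all irrational $\alpha\in(0,2)$,
and for $\alpha=1$, $d\geq2$, when the oscillation of $V$ is less than $2m$.
In the second case we also prove that the Bloch variety is irreducible modulo
the dual lattice.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\geq1$, an order $\alpha\in(0,2)$ and a mass $m\geq0$, with
$m>0$ if $d=1$. Given a real potential $V$, periodic with respect to a lattice
$\Gamma\subset\R^d$, put
\begin{equation}\label{eq:H}
H_V=(-\Delta+m^2)^{\alpha/2}+V(x).
\end{equation}
The Floquet transform decomposes $H_V$ into the operators
\[
H_V(k)=\big((-i\nabla+k)^2+m^2\big)^{\alpha/2}+V,\qquad k\in\R^d,
\]
on the torus $\T=\R^d/\Gamma$. Their eigenvalues
$E_1^V(k)\leq E_2^V(k)\leq\ldots$ are the band functions.

We ask how much of the operator is encoded in a small piece of one band
function. For $-\Delta+V$ this splits into two classical problems, see
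\cite[Section~5]{Ku}. The first is whether one band determines all the others,
and it leads to the irreducibility conjecture for the Bloch variety. The second
is whether all the bands together determine $V$. The symbol of \eqref{eq:H} is
not entire, so the dispersion relation lives on an infinitely branched covering
of $\C^d$, outside the usual framework for these problems. We use the branch
points to obtain a uniqueness theorem which is false for the Laplacian.

\subsection{Main results}

Let $\Lambda$ be the lattice dual to $\Gamma$, so that $e_n(x)=e^{in\cdot x}$,
$n\in\Lambda$, is an orthonormal basis of $L^2(\T)$ with normalized measure. We
call a real $V\in L^1(\T)$ \emph{admissible} if there are $\theta\in(0,1)$ and
$c>0$ such that
\[
\int_\T V_-|u|^2\leq\theta\sum_{n\in\Lambda}|n|^\alpha|\hat u(n)|^2+c\|u\|^2,
\qquad u\in H^{\alpha/2}(\T).
\]
Then $H_V(k)$ is defined as a form sum. The condition holds if $V_-\in L^q(\T)$
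with $q>\max\{1,d/\alpha\}$. We write $V_1\sim V_2$ if
\[
V_2(x)=V_1(\pm x+x_0)\quad\text{a.e., for some sign and some }x_0\in\R^d.
\]
Such potentials have the same band functions. In the converse direction we
assume only that
\begin{equation}\label{eq:C}
\big\{k\in\R^d:\ \sigma(H_{V_1}(k))\cap\sigma(H_{V_2}(k))\neq\emptyset\big\}
\ \text{ has positive measure.}
\end{equation}
In particular, \eqref{eq:C} holds if $E_i^{V_1}=E_j^{V_2}$ on some ball for one
pair $i,j$.

\begin{theorem}\label{thm:irr}
Let $\alpha$ be irrational and let $V_1,V_2$ be admissible. Then \eqref{eq:C}
holds if and only if $V_1\sim V_2$.
\end{theorem}

The physical case $\alpha=1$ requires a different argument. We write
$\osc V=\operatorname{ess\,sup}V-\operatorname{ess\,inf}V$. The condition below
says that the potential varies by less than twice the rest energy.

\begin{theorem}\label{thm:one}
Let $\alpha=1$ and $d\geq2$. Let $V_1,V_2$ be bounded and $\osc V_1<2m$. Then
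\eqref{eq:C} holds if and only if $V_1\sim V_2$.
\end{theorem}

To state the last result we define the Bloch variety. For $k\in\C^d$ and
$n\in\Lambda$ let
\[
q_n(k)=\sum_{j=1}^d(k_j+n_j)^2+m^2 .
\]
Let $\M$ be the set of pairs $p=(k,z)$, $z=(z_n)_{n\in\Lambda}$, such that no
$q_n(k)$ vanishes and each $z_n$ is a value of $q_n(k)^{\alpha/2}$, the
principal one for all but finitely many $n$. This is the complex manifold to
which $k\mapsto H_V(k)$ continues analytically. With $\diag$ referring to the
basis $(e_n)$, we put
\[
H_V(p)=H_V(z)=\diag(z)+V,\qquad
\B_V=\{(p,\lambda)\in\M\times\C:\lambda\in\sigma(H_V(p))\}.
\]
Each $\gamma\in\Lambda$ acts on $\B_V$ by
$(k,z,\lambda)\mapsto(k+\gamma,(z_{n+\gamma})_n,\lambda)$.

\begin{theorem}\label{thm:Bloch}
Let $\alpha=1$, $d\geq2$ and $\osc V<2m$. Then $\B_V$ is irreducible modulo
$\Lambda$, that is, $\Lambda$ permutes its irreducible components transitively.
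\end{theorem}

No smoothness or genericity is required of the potentials or the lattice.

\subsection{Methods}

A loop around the quadric $\{q_n=0\}$ multiplies the single entry $z_n$ by
$e^{i\pi\alpha}$, and so changes the operator by rank one. By \eqref{eq:C} the
two Bloch varieties share an irreducible component $X$. The difficulty is that
$X$ is a priori only a part of the spectrum. Its eigenvalues might escape to
infinity during the continuation, or never visit a region where they can be
identified. For irrational $\alpha$ we show that
\begin{enumerate}
\item[$(I_1)$] $X$ has bounded eigenvalues on all the sheets winding around a
given branch point (Proposition~\ref{prop:bounded}),
\item[$(I_2)$] the two resolvents share a diagonal entry
(Proposition~\ref{prop:Gnn}).
\end{enumerate}
In $(I_1)$, subharmonicity allows only a slow escape to infinity, while the
operators converge exponentially fast in the logarithmic coordinate. This rules
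out any escape.

For $\alpha=1$ only two sheets meet at a branch point, which is too few for
$(I_2)$. Instead we show that
\begin{enumerate}
\item[$(R_1)$] every component contains a negative eigenvalue over a real
quasimomentum (Proposition~\ref{prop:negative}),
\item[$(R_2)$] this eigenvalue can be isolated, and stays isolated while any
finite set of the other entries changes sign (Proposition~\ref{prop:isolate}).
\end{enumerate}
Step $(R_1)$ is a Phragm\'en--Lindel\"of argument, which works because
$\sqrt\lambda$ grows sublinearly in $k$.

Both routes show that the matrices $(\hat V_1(i-j))$ and $(\hat V_2(i-j))$ have
equal principal minors. Proposition~\ref{prop:Toeplitz} then gives
$V_1\sim V_2$.

\subsection{Historical and bibliographical comments}

For $-\Delta+V$, irreducibility of the Bloch variety in dimension one goes back
to Kohn \cite{Ko} and Avron and Simon \cite{AS}. Kn\"orrer and Trubowitz
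\cite{KT} proved it in the plane. The general statement is Conjecture~5.17 in
Kuchment's survey \cite{Ku}, where the question about a single band is also
discussed. Liu \cite{Liu} has recently proved irreducibility for $-\Delta+V$ in
arbitrary dimension. Theorem~\ref{thm:Bloch} is a relativistic counterpart of
these results.

For the Laplacian even the whole dispersion relation need not determine $V$.
Hill's operators form isospectral tori, see McKean and Trubowitz \cite{MT}. In
the plane, Eskin, Ralston and Trubowitz \cite{ERT} proved uniqueness up to
$\sim$ for a dense set of analytic potentials, under a condition on the
lattice. Waters \cite{Wa} enlarged their class of rigid potentials.

The operator $\sqrt{-\Delta+m^2}+V$ is the boundary reduction of a Robin
problem in a half-space. For periodic Robin problems, Frank \cite{Fr} proved
absolute continuity of the spectrum. That nonlocality can help in inverse
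problems is known from the fractional Calder\'on problem of Ghosh, Salo and
Uhlmann \cite{GSU}. We are not aware of a published result on irreducibility,
or on recovery of $V$ from a band, for $\alpha<2$.

Several tools are borrowed. The use of large complex quasimomenta originates
with Thomas \cite{Th}, and components are identified by their behaviour at
infinity already in \cite{KT}. Subharmonicity of spectral maxima is due to
Vesentini \cite{Ve}, see also S{\l}odkowski \cite{Sl}. The algebraic step rests
on Loewy's theorem \cite{Lo} and on the device, used there and in \cite{HL}, of
inverting a matrix after adding a generic diagonal.

\subsection{Notation and organization}

The letters $c,C$ denote positive constants that may change from line to line.
We write $P_n$ for the orthogonal projection onto $e_n$, and $\|\cdot\|_r$ for
the Schatten norm. For a matrix $A$, $A[I,J]$ is the submatrix with rows $I$
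and columns $J$, and $A_J=A[J,J]$. Throughout,
\[
A=(\hat V_1(i-j))_{i,j\in\Lambda},\qquad B=(\hat V_2(i-j))_{i,j\in\Lambda}.
\]
A point $(k,z)\in\M$ is called real if $k\in\R^d$. For basic facts on analytic
sets we refer to \cite{Ch}.

Section~\ref{sec:prel} describes $\M$ and analytic families of eigenvalues.
Theorem~\ref{thm:irr} is proved in Section~\ref{sec:irr}, and
Theorems~\ref{thm:one} and~\ref{thm:Bloch} in Section~\ref{sec:one}.
Section~\ref{sec:further} contains consequences and the cases left open.
Appendix~\ref{sec:app} treats principal minors of Toeplitz matrices.

\section{Preliminaries}\label{sec:prel}

\subsection{The covering $\M$}

On a bounded subset of $\C^d$ all but finitely many $q_n$ have positive real
part. Hence $(k,z)\mapsto k$ makes $\M$ a covering of the connected open set
$\{k:q_n(k)\neq0\text{ for all }n\}$. Let $\rho=e^{i\pi\alpha}$. We denote by
$\tau_n$ the deck transformation which multiplies $z_n$ by $\rho$ and fixes the
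other entries. For finite $I$ we put $\tau_I=\prod_{n\in I}\tau_n$.

Fix once and for all a unit vector $\eta\in\R^d$ with $\eta\cdot n\neq0$ for
$n\in\Lambda\setminus\{0\}$. On a line $L=\{k_0+\zeta\eta:\zeta\in\C\}$, where
$k_0\in\R^d$ and $k_0\perp\eta$, we have
\begin{equation}\label{eq:beta}
q_n=(\zeta-\beta_n)(\zeta-\bar\beta_n),\qquad
\beta_n=-\eta\cdot n+i\sqrt{|k_0+n|^2-(\eta\cdot n)^2+m^2}.
\end{equation}
The points $\beta_n$ are distinct and tend to infinity. We call $L$
\emph{generic} if none of them is real. This holds for all $k_0$ if $m>0$, and
for all but countably many if $m=0$. Let $\M_L$ be the part of $\M$ over a
generic line. A loop in $L$ that encloses only the branch point $\beta_n$ acts
as $\tau_n$. The maps $\tau_n$ generate a group acting transitively on each
fibre. Therefore $\M_L$ and $\M$ are connected.

\subsection{The operators $H_V(p)$}

Let $V$ be admissible and fix an integer $r>d/\alpha$. We consider sequences
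satisfying
\begin{equation}\label{eq:bdd}
\big|z_n-|n|^\alpha\big|\leq C_0(1+|n|)^{\alpha-1},\qquad n\in\Lambda .
\end{equation}
This holds locally uniformly on $\M$. The operator $H_V(z)$ is given by the
form $\sum z_n|\hat u(n)|^2+\int V|u|^2$ on
$\{u\in H^{\alpha/2}(\T):\int V_+|u|^2<\infty\}$. The form domain contains all
$e_n$.

\begin{lemma}\label{lem:op}
Given $C_0,\varepsilon>0$, there are $\mu,C>0$ such that for all $z,z'$
satisfying \eqref{eq:bdd} the spectrum of $H_V(z)+\mu$ lies in
$\{\Re\lambda\geq1,\ |\arg\lambda|\leq\varepsilon\}$, and
$K(z)=(H_V(z)+\mu)^{-1}$ satisfies
\[
\|K(z)\|_r\leq C,\qquad
\|K(z)-K(z')\|_r\leq C\sup_n\frac{|z_n-z_n'|}{1+|n|^\alpha}.
\]
\end{lemma}

\begin{proof}
Let $H^0=\diag(|n|^\alpha)+V$. For large $\mu$ we have
$H^0+\mu\geq(1-\theta)\diag(|n|^\alpha+\mu)$. Thus $S=(H^0+\mu)^{-1/2}$ has
$\|S\|_{2r}<\infty$, and $W(z)=S\diag(z_n-|n|^\alpha)S$ satisfies
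\[
\|W(z)\|\leq\frac1{1-\theta}\sup_n\frac{|z_n-|n|^\alpha|}{|n|^\alpha+\mu}.
\]
This tends to zero as $\mu\to\infty$, uniformly under \eqref{eq:bdd}. So the
form is closed and its numerical range, shifted by $\mu$, lies in the required
set. The remaining bounds follow from $K(z)=S(I+W(z))^{-1}S$.
\end{proof}

Consequently $H_V(p)$ is a holomorphic family of type (B) with compact
resolvent \cite[Chapter~VII]{Ka}. By means of Riesz projections, $\B_V$ is
locally the zero set of a monic polynomial in $\lambda$ with holomorphic
coefficients. The next lemma says that no eigenvalue is common to all sheets.

\begin{lemma}\label{lem:affine}
Let $p\in\M$, $\lambda\in\C$, and let $c_n\neq0$ for $n\in\Lambda$. There is a
finite set $I$ such that $\lambda\notin\sigma(H_V(p)+\sum_{n\in I}c_nP_n)$.
\end{lemma}

\begin{proof}
If the finite set $F$ and the number $t$ are large, the form of
$T=H_V(p)-\lambda+t\sum_{n\in F}P_n$ has real part at least $1$, so $T$ is
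invertible. The operator $H_V(p)-\lambda+\sum_{n\in F}w_nP_n$ is invertible if
and only if
\[
f(w)=\det\big(I+\diag(w_n-t)\,(T^{-1})_F\big)\neq0 .
\]
The polynomial $f$ is affine in each variable and $f(t,\ldots,t)=1$. Hence it
cannot vanish on the whole set $\prod_{n\in F}\{0,c_n\}$.
\end{proof}

\subsection{Analytic families of eigenvalues}

Let $N$ be a connected complex manifold and $s\mapsto p(s)$ a holomorphic map
from $N$ to $\M$. A \emph{spectral set over $N$} is a non-empty closed analytic
set $X\subset N\times\C$ of pure codimension one whose fibres $X_s$ are
contained in $\sigma(H_V(p(s)))$. Every irreducible component of $\B_V$ is a
spectral set over $\M$.

The fibres are discrete. By the Weierstrass preparation theorem, if $D$ is a
disc and $X_{s_0}\cap\partial D=\emptyset$, then for $s$ near $s_0$,
\begin{equation}\label{eq:W}
X_s\cap D=\{\lambda:\mathcal P(s,\lambda)=0\},
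\end{equation}
where $\mathcal P$ is holomorphic in $s$ and a monic polynomial in $\lambda$.
In particular the projection $X\to N$ is open, and a non-empty pullback of $X$
by a holomorphic map is again a spectral set.

\begin{lemma}\label{lem:X}
Let $X$ be a spectral set over $N$.
\begin{enumerate}
\item[(a)] Let $\Sigma\subset N$ be connected and let $U$ be open in
$\Sigma\times\C$. Suppose that $X$ misses the boundary of $U$ in
$\Sigma\times\C$, and that the fibres of $X\cap U$ are locally uniformly
bounded. If one of these fibres is non-empty, then all are.
\item[(b)] Let $\phi$ be continuous and subharmonic on $\C$, and let
$a\in[-\infty,\infty)$. Suppose that $\limsup\phi(\lambda)\leq a$ as
$\lambda\to\infty$ in $X_s$, locally uniformly in $s$. Then
$u(s)=\max\{a,\sup_{X_s}\phi\}$ is plurisubharmonic and
$u\not\equiv-\infty$.
\item[(c)] The set $\{s:X_s=\emptyset\}$ is closed and pluripolar. If $N=\M$,
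then $X_p\neq\emptyset$ at some real point $p$ over a generic line.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the projection of $X\cap U$ is open and closed in $\Sigma$. In (b), let
$a'>a$. Locally, $\max\{u,a'\}$ involves only the roots of one polynomial
\eqref{eq:W}. It is therefore continuous, and plurisubharmonic off a proper
analytic set, hence plurisubharmonic. Now let $a'\downarrow a$. For (c) we use
(b) with $\phi=-\Re\lambda$ and $a=-\infty$, which is allowed by
Lemma~\ref{lem:op}. The last claim follows since open subsets of $\R^d$ are not
pluripolar and generic lines are dense.
\end{proof}

\begin{lemma}\label{lem:common}
If $V_1,V_2$ are admissible and \eqref{eq:C} holds, then $\B_{V_1}$ and
$\B_{V_2}$ have a common irreducible component.
\end{lemma}

\begin{proof}
Cover $\M\times\C$ by countably many products of a coordinate ball and a disc,
in each of which both varieties have the form \eqref{eq:W}. In one of them the
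resultant of the two polynomials vanishes on a set of real points of positive
measure. It then vanishes identically. Thus $\B_{V_1}\cap\B_{V_2}$ has
dimension $d$.
\end{proof}

\section{Bands of $(-\Delta+m^2)^{\alpha/2}+V$ for irrational $\alpha$}
\label{sec:irr}

Throughout this section $\alpha$ is irrational, $V_1,V_2$ are admissible and
\eqref{eq:C} holds. We write $H_j=H_{V_j}$. By Lemmas~\ref{lem:common}
and~\ref{lem:X}(c), there are a generic line $L$ and an irreducible curve
\[
Y\subset(\M_L\times\C)\cap\B_{V_1}\cap\B_{V_2},
\]
which is a spectral set over $\M_L$.

\subsection{Behaviour at a branch point}

Fix $n\in\Lambda$, and $\delta>0$ such that $\beta_n$ is the only branch point
in the disc $|\zeta-\beta_n|\leq2\delta$. Let $p(w)\in\M_L$ be a lift of
$\zeta=\beta_n+\delta e^w$, $\Re w<0$. Then
\begin{equation}\label{eq:shift}
p(w+2\pi i)=\tau_np(w).
\end{equation}

\begin{proposition}\label{prop:bounded}
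There are $T_0,C>0$ such that $Y_{p(w)}$ meets $\{|\lambda|\leq C\}$ whenever
$\Re w<-T_0$.
\end{proposition}

\begin{proof}
The entries $z_j$, $j\neq n$, are holomorphic functions of $\zeta$ on the whole
disc, and $|z_n|\leq Ce^{\alpha\Re w/2}$. So \eqref{eq:bdd} holds uniformly in
$w$, and there is a sequence $z^*$ with
\begin{equation}\label{eq:limit}
\sup_j\frac{|z_j-z_j^*|}{1+|j|^\alpha}\leq Ce^{\alpha\Re w/2}.
\end{equation}
Take $\mu$ from Lemma~\ref{lem:op} for $V_1$ and $\varepsilon=\pi/(6r)$. On the
spectrum of $H_1(p(w))$,
\[
\phi(\lambda):=-\Re(\lambda+\mu)^{2r}\leq-\tfrac12|\lambda+\mu|^{2r}.
\]
By Lemma~\ref{lem:X}, the function $u(w)=\sup\{\phi(\lambda):\lambda\in
Y_{p(w)}\}$ is subharmonic, negative, and finite at some point $w_1$. For
$T>|\Re w_1|$ the maximum principle in the strip $-T<\Re w<0$ gives
\[
u(w_1)\leq\frac{|\Re w_1|}{T}\sup_{\Re w=-T}u(w).
\]
Hence there are $w_T$ and $\lambda_T\in Y_{p(w_T)}$ such that
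\begin{equation}\label{eq:slow}
\Re w_T=-T,\qquad|\lambda_T+\mu|^r\leq S:=C_1\sqrt T,
\end{equation}
with $C_1$ independent of $T$.

We now enclose $\lambda_T$ in a circle free of spectrum. Let
\[
f(w,\xi)=\det\big(I-\xi K(z(w))^r\big),\qquad
f^*(\xi)=\det\big(I-\xi K(z^*)^r\big).
\]
If $\lambda\in\sigma(H_1(p(w)))$, then $f(w,(\lambda+\mu)^r)=0$. Recall from
\cite[Theorem~3.4]{Si} that
\[
|\det(I+K)-\det(I+K')|\leq\|K-K'\|_1\exp(1+\|K\|_1+\|K'\|_1).
\]
Together with Lemma~\ref{lem:op} and \eqref{eq:limit}, this yields
\begin{equation}\label{eq:ff}
|f(w,\xi)-f^*(\xi)|\leq C\exp\big(C|\xi|+\alpha\Re w/2\big).
\end{equation}
The entire function $f^*$ satisfies $f^*(0)=1$ and $|f^*(\xi)|\leq e^{C|\xi|}$.
By the minimum modulus theorem \cite[Chapter~I, Theorem~11]{Le}, there is
$s\in(S,2S)$ such that $|f^*|\geq e^{-CS}$ on $|\xi|=s$, with $C$ independent
of $S$. Since $S=C_1\sqrt T$, we can fix $T$ so large that the right hand side
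of \eqref{eq:ff} is less than $e^{-CS}$ for $|\xi|=s$ and $\Re w<1-T$. For
these $w$ no eigenvalue lies on the circle $|\lambda+\mu|^r=s$. The claim
follows from \eqref{eq:slow} and Lemma~\ref{lem:X}(a).
\end{proof}

\subsection{A common entry of the resolvents}

Let $G^j(p,\lambda)=(H_j(p)-\lambda)^{-1}$ and
\[
g_n(p,\lambda)=G^1_{nn}(p,\lambda)-G^2_{nn}(p,\lambda).
\]
This function is holomorphic on the connected open set
$(\M_L\times\C)\setminus(\B_{V_1}\cup\B_{V_2})$. For fixed $p$ it is
meromorphic in $\lambda\in\C$.

\begin{proposition}\label{prop:Gnn}
There is $n\in\Lambda$ such that $g_n\equiv0$.
\end{proposition}

\begin{proof}
Suppose that $g_n\not\equiv0$ for a given $n$. The zero set of $g_n$ has
countably many components, so $g_n(p,\cdot)\equiv0$ for at most countably many
$p$. Take any other point of the form $p=p(w)$, $\Re w<-T_0$. By
Proposition~\ref{prop:bounded} and \eqref{eq:shift} there is a bounded sequence
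$\lambda_\ell\in Y_{\tau_n^\ell p}$, $\ell\in\Z$. We have
\[
H_j(\tau_n^\ell p)=H_j(p)+c_\ell P_n,\qquad c_\ell=(\rho^\ell-1)z_n .
\]
If $\lambda_\ell$ is an eigenvalue of neither $H_1(p)$ nor $H_2(p)$, then
$1+c_\ell G^j_{nn}(p,\lambda_\ell)=0$ for $j=1,2$, and so
$g_n(p,\lambda_\ell)=0$. Thus the bounded sequence $(\lambda_\ell)$ lies in a
closed discrete set, and $\lambda_\ell=\lambda_{\ell'}$ for some
$\ell\neq\ell'$.

This means that $Y$ meets $\tau_n^{\ell-\ell'}Y$ over the point
$\beta_n+\delta e^w$. There are uncountably many such points. Hence
$Y\cap\tau_n^{\ell_n}Y$ is uncountable for some integer $\ell_n\neq0$. Both
curves are irreducible, so $\tau_n^{\ell_n}Y=Y$.

Assume that this happens for every $n$, and let $(p,\lambda)\in Y$. Then
$\lambda$ is an eigenvalue of
$H_1(p)+\sum_{n\in I}(\rho^{\ell_n}-1)z_nP_n$ for every finite $I$. As $\rho$
is not a root of unity, this contradicts Lemma~\ref{lem:affine}.
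\end{proof}

\subsection{Proof of Theorem~\ref{thm:irr}}

Let $n$ be given by Proposition~\ref{prop:Gnn}, and let $J\ni n$ be finite. Fix
a real point $p\in\M_L$ with all $z_i>0$, so that $H_j(p)$ is self-adjoint. For
large $\mu>0$ put $G^j=G^j(p,-\mu)$ and $M^j=(G^j_J)^{-1}-\mu$. By the spectral
theorem, $\mu-\mu^2G^j$ converges to $H_j(p)$ in the sense of forms as
$\mu\to\infty$. Therefore
\begin{equation}\label{eq:Yosida}
M^1\to\diag(z)_J+A_J,\qquad M^2\to\diag(z)_J+B_J .
\end{equation}

Let $Z=\diag(\mu+(\rho^{\ell_i}-1)z_i)_{i\in J}$ with integers $\ell_i$. If
$\mu$ is large, independently of these integers, the resolvent identity gives
\[
G^j\Big(\prod_{i\in J}\tau_i^{\ell_i}\,p,\,-\mu\Big)_J=(M^j+Z)^{-1}.
\]
By $g_n\equiv0$ and Cramer's rule, with $J'=J\setminus\{n\}$,
\[
\det(M^1+Z)_{J'}\,\det(M^2+Z)=\det(M^2+Z)_{J'}\,\det(M^1+Z).
\]
Each diagonal entry of $Z$ runs independently through an infinite set. So this
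polynomial identity holds for all diagonal $Z$. Letting $\mu\to\infty$ and
using \eqref{eq:Yosida}, we get
\begin{equation}\label{eq:cross}
\det(A_J+Z)_{J'}\,\det(B_J+Z)=\det(B_J+Z)_{J'}\,\det(A_J+Z).
\end{equation}

Suppose that $J$ is connected in the graph with edges $\{i,j\}$,
$A_{ij}\neq0$. Then $\det(A_J+Z)$ is an irreducible polynomial in the entries
of $Z$. Indeed, it is affine in each variable, so two factors would depend on
disjoint sets of variables. Comparing the terms of degree at least $|J|-2$
would give $A_{ii}A_{jj}-|A_{ij}|^2=A_{ii}A_{jj}$ for $i,j$ in different sets,
contrary to connectedness. This polynomial cannot divide $\det(A_J+Z)_{J'}$,
which has lower degree. By \eqref{eq:cross} it divides $\det(B_J+Z)$, and the
two are equal because their leading terms are. Thus $A_J$ and $B_J$ have equal
principal minors.

Let $\Lambda_j$ be the group generated by the support of $\hat V_j$. Every
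finite subset of $n+\Lambda_1$ lies in a connected set $J\ni n$. By translation
invariance, $A$ and $B$ have equal principal minors on $\Lambda_1$. By symmetry
the same holds on $\Lambda_2$. The minors of orders one and two show that
$|\hat V_1|=|\hat V_2|$ on $\Lambda_1\cup\Lambda_2$, whence
$\Lambda_1=\Lambda_2$. Both matrices are block diagonal with respect to the
cosets of this group, so all their principal minors agree. By the
Riemann--Lebesgue lemma, Proposition~\ref{prop:Toeplitz} applies and gives
$V_1\sim V_2$.

Conversely, translations and the antiunitary map
$u(x)\mapsto\overline{u(-x)}$ commute with the kinetic part of $H_V(k)$. Hence
$V_1\sim V_2$ implies equality of all the bands, for every $\alpha$. \qed

\section{Bands of $\sqrt{-\Delta+m^2}+V$}\label{sec:one}

Throughout this section $\alpha=1$, $d\geq2$ and $\osc V<2m$. After subtracting
a constant from all the potentials involved, we may assume that
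\[
M:=\|V\|_\infty<m .
\]
Now $z_n=\pm\sqrt{q_n}$, and $\tau_n$ changes the sign of $z_n$. Since
$\diag(z)$ is normal,
\begin{equation}\label{eq:discs}
\sigma(H_V(p))\subset\bigcup_{n\in\Lambda}\{\lambda:|\lambda-z_n|\leq M\}.
\end{equation}
The real points of $\M$ form copies $\Sigma_J$ of $\R^d$, labelled by the
finite set $J=\{n:z_n<0\}$. On them $H_V(p)$ is self-adjoint and $|z_n|\geq m$.
By \eqref{eq:discs}, applied to $tV$ for $0\leq t\leq1$, zero is not an
eigenvalue there, and there are exactly $|J|$ negative eigenvalues. We fix an
irreducible component $X$ of $\B_V$.

\subsection{Negative eigenvalues}

\begin{proposition}\label{prop:negative}
There is a finite set $J\neq\emptyset$ such that $X_p$ contains a negative
number for every $p\in\Sigma_J$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:X}(a), it is enough to find one real point with this
property. Suppose that $X_p\subset[0,\infty)$ for all real $p$. Choose a line
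$L$ and a real point $p_0\in\M_L$ with $X_{p_0}\neq\emptyset$. By
\eqref{eq:beta}, on $\M_L$ we have $z_n^2=\xi^2+b^2$, where
$\xi=\zeta+\eta\cdot n$ and $b$ is real. Hence
\[
2(\Im z_n)^2=|z_n^2|-\Re z_n^2\leq|\xi|^2-\Re\xi^2=2(\Im\zeta)^2 .
\]
As $V$ is real, all eigenvalues over $L$ satisfy $|\Im\lambda|\leq|\Im\zeta|$.

The function
\[
\phi(\lambda)=|\Im\sqrt\lambda|=\sqrt{(|\lambda|-\Re\lambda)/2}
\]
is continuous and subharmonic on $\C$. It vanishes exactly on $[0,\infty)$, and
it tends to zero when $\Re\lambda\to+\infty$ with $\Im\lambda$ bounded. By
Lemma~\ref{lem:X}(b), $u(p)=\max\{0,\sup_{X_p}\phi\}$ is subharmonic on $\M_L$.
By our assumption it vanishes at all real points.

For large $R$, let $\mathcal D_R$ be the component containing $p_0$ of the part
of $\M_L$ over $\{|\zeta|<R\}$. It has finitely many sheets. If $|\beta_n|<R$,
then $|z_n|\leq2R$ on $\mathcal D_R$. If $|\beta_n|\geq R$, then $z_n(p_0)>0$
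because $R$ is large, and so on $\mathcal D_R$ the entry
\[
z_n=|\beta_n|(1-\zeta/\beta_n)^{1/2}(1-\zeta/\bar\beta_n)^{1/2}
\]
has positive real part. The eigenvalues over $\mathcal D_R$ therefore satisfy
$\Re\lambda\geq-2R-M$ and $|\Im\lambda|\leq R$. It follows that
$u\leq\sqrt{3R}$ there.

Let $u_R(\zeta)$ be the maximum of $u$ over the points of $\mathcal D_R$ above
$\zeta$. This function is bounded and subharmonic off finitely many points, so
it extends subharmonically to $\{|\zeta|<R\}$. It vanishes on the real
diameter. In a half-disc the harmonic measure of the arc is at most
$C|\zeta|/R$, and thus
\[
u_R(\zeta)\leq C|\zeta|R^{-1/2}.
\]
The sets $\mathcal D_R$ exhaust $\M_L$, so $u\equiv0$.

Hence the holomorphic function $\lambda$ is real on the curve
$X\cap(\M_L\times\C)$, and so constant on each of its components. Such a
component must be $\M_L\times\{\lambda_0\}$ for some $\lambda_0$. This
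contradicts Lemma~\ref{lem:affine} with $c_n=-2z_n$.
\end{proof}

\subsection{Isolating an eigenvalue}

Let $J$ be as in Proposition~\ref{prop:negative}. Fix a unit vector
$e\perp\eta$, a real number $s\notin\{-\eta\cdot n:n\in\Lambda\}$, and
$h=1+\max_{n\in J}|n|$. For large $R$ we work on the line $k=Re+\zeta\eta$.
Starting from $\Sigma_J$, we lift to $\M$ the segment
\begin{equation}\label{eq:segment}
\zeta=s+it,\qquad0\leq t\leq R-h,
\end{equation}
and denote the endpoint by $p_R$.

For $t>0$ we have $\Im q_n=2t(s+\eta\cdot n)\neq0$. So no $\Re z_n$ vanishes
along the segment. For $n\in J$,
\[
(\Re z_n)^2\geq\Re q_n\geq(R-|n|)^2-t^2\geq R/2 .
\]
Thus, along the whole lift,
\begin{equation}\label{eq:split}
\Re z_n\leq-\sqrt{R/2}\quad(n\in J),\qquad\quad\Re z_n>0\quad(n\notin J).
\end{equation}
By \eqref{eq:discs} the line $\Re\lambda=-m$ stays free of spectrum.
Lemma~\ref{lem:X}(a) shows that $X_{p_R}$ contains a point within $M$ of
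$z_{n_0}$ for some $n_0\in J$. From now on $R$ runs through a sequence tending
to infinity along which $n_0$ does not change.

\begin{proposition}\label{prop:isolate}
Let $F\subset\Lambda\setminus\{n_0\}$ be finite. There is $c>0$ such that for
large $R$ and every $I\subset F$ the point $p=\tau_Ip_R$ satisfies
\begin{equation}\label{eq:sep}
|z_n-z_{n_0}|\geq c\sqrt R\qquad\text{for all }n\neq n_0,
\end{equation}
and $X_p$ contains a point within $M$ of $z_{n_0}$.
\end{proposition}

\begin{proof}
Write $\zeta=iR+\omega$ and $\omega_n=-\eta\cdot n+ie\cdot n$. The points
$\omega_n$ are distinct. For fixed $n$ and bounded $\omega$, as $R\to\infty$,
\[
q_n=2iR(\omega-\omega_n)+O(1),\qquad\beta_n=iR+\omega_n+o(1).
\]
Choose $\delta\in(0,1)$ such that the annulus
$Q=\{\delta<|\omega-\omega_{n_0}|<1/\delta\}$ contains $s-ih$ and all
$\omega_n$, $n\in F$. Let $\mathcal Q_R$ be the component containing $p_R$ of
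the part of $\M$ over $iR+Q$. For $n\in F$ there is a loop in $iR+Q$ that
encloses $\beta_n$ and no other branch point. So
$\tau_Ip_R\in\mathcal Q_R$ for all $I\subset F$. We prove \eqref{eq:sep} on all
of $\mathcal Q_R$. The last assertion then follows from \eqref{eq:discs} and
Lemma~\ref{lem:X}(a) with $U=\{|\lambda-z_{n_0}|<m\}$.

On $iR+Q$ we have
\begin{equation}\label{eq:size}
\delta R\leq|z_{n_0}|^2\leq3R/\delta .
\end{equation}
Fix $\varepsilon>0$ such that $2\varepsilon/\delta<\sqrt{\delta/6}$ and
$\varepsilon<|\eta\cdot(n-n_0)|$ for all $n\in J\setminus\{n_0\}$. Let
$n\neq n_0$ be arbitrary. If $|q_n-q_{n_0}|\geq\varepsilon R$ throughout
$iR+Q$, then \eqref{eq:sep} follows from \eqref{eq:size} and
\[
|q_n-q_{n_0}|\leq|z_n-z_{n_0}|\,\big(|z_n-z_{n_0}|+2|z_{n_0}|\big).
\]

Otherwise $|q_n-q_{n_0}|<\varepsilon R$ at some point of $iR+Q$. The difference
$q_n-q_{n_0}$ equals $2\zeta\,\eta\cdot(n-n_0)$ plus a real constant, and
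$\Im\zeta\geq R/2$. Taking imaginary parts, we get
$|\eta\cdot(n-n_0)|<\varepsilon$. Hence $n\notin J$, and $q_n-q_{n_0}$ varies
by at most $4\varepsilon/\delta\leq\varepsilon R$ on $iR+Q$. The ratio
$\vartheta=z_n/z_{n_0}$ therefore satisfies
\[
|\vartheta^2-1|\leq2\varepsilon/\delta<\sqrt{\delta/6}<1
\qquad\text{on }\mathcal Q_R .
\]
In particular $\Re\vartheta$ does not vanish on the connected set
$\mathcal Q_R$. If it were positive, we would have
$|\vartheta-1|\leq|\vartheta^2-1|<\sqrt{\delta/6}$. But at $p_R$,
\eqref{eq:split} and \eqref{eq:size} give $|\vartheta-1|\geq\sqrt{\delta/6}$.
So $\Re\vartheta<0$, and $|z_n-z_{n_0}|\geq|z_{n_0}|\geq\sqrt{\delta R}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Bloch}}

Apply Proposition~\ref{prop:isolate} with $I=F=J\setminus\{n_0\}$. From
$\tau_Ip_R$ we descend along \eqref{eq:segment}. Now \eqref{eq:split} holds
with $\{n_0\}$ in place of $J$. By Lemma~\ref{lem:X}(a), $X$ contains a
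negative eigenvalue over one point of $\Sigma_{\{n_0\}}$, and hence over all of
them.

On $\Sigma_{\{n_0\}}$ there is exactly one negative eigenvalue, and it is
simple. Its graph consists of smooth points of $\B_V$, so it lies in only one
irreducible component. The action of $n_0\in\Lambda$ maps this graph to the
corresponding graph over $\Sigma_{\{0\}}$. Thus every component is a translate
of the unique component containing the latter graph. \qed

\subsection{Proof of Theorem~\ref{thm:one}}

Assume \eqref{eq:C}. Take $V=V_1$, and let $X$ be the common component from
Lemma~\ref{lem:common}. Put $\Lambda'=\Lambda\setminus\{n_0\}$ and
$M'=m+\|V_2\|_\infty$. For $y\in\ell^\infty(\Lambda')$ let $D_y=\diag(y)$, and
consider the equation
\begin{equation}\label{eq:Feshbach}
\xi=A_{n_0n_0}
-A[n_0,\Lambda']\,D_y\big(I+(A_{\Lambda'}-\xi)D_y\big)^{-1}A[\Lambda',n_0].
\end{equation}
For $y$ in a small ball about $0$, the right hand side is a contraction of the
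disc $|\xi|\leq2M'$. Its fixed point $\Phi_A(y)$ is a bounded holomorphic
function of $y$. We define $\Phi_B$ in the same way.

At a point $p$ satisfying \eqref{eq:sep} with large $R$, let
$y_n(p)=1/(z_n-z_{n_0})$. By the Schur complement formula, $z_{n_0}+\xi$ with
$|\xi|\leq2M'$ is an eigenvalue of $H_{V_1}(p)$ if and only if
$\xi=\Phi_A(y(p))$. The same holds for $V_2$ and $\Phi_B$. Since
$X\subset\B_{V_1}\cap\B_{V_2}$, Proposition~\ref{prop:isolate} gives
\[
(\Phi_A-\Phi_B)(y(\tau_Ip_R))=0,\qquad I\subset F .
\]

The points $y(\tau_Ip_R)$ are the vertices of a box. Each coordinate $y_n$,
$n\in F$, takes two distinct values, and the other coordinates do not depend on
$I$. Let $\partial_F=\prod_{n\in F}\partial/\partial y_n$. The alternating sum
of a function over the vertices, divided by the product of the increments, is
the mean of its derivative $\partial_F$ over the box. By \eqref{eq:sep} the box
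shrinks to $0$ in $\ell^\infty$ as $R\to\infty$. We conclude that
\[
\partial_F\Phi_A(0)=\partial_F\Phi_B(0)
\qquad\text{for every finite }F\subset\Lambda'.
\]

For a finite non-empty set $K\subset\Lambda$ let
\[
c_A(K)=\sum_{\pi}\prod_{i\in K}A_{i,\pi(i)},
\]
where $\pi$ runs over the permutations of $K$ consisting of one cycle. Expand
the inverse in \eqref{eq:Feshbach} in a Neumann series. Every term containing a
diagonal entry of $A_{\Lambda'}-\xi$ also contains the square of some $y_n$, so
it does not contribute to $\partial_F\Phi_A(0)$. The remaining terms give
\[
\partial_F\Phi_A(0)=(-1)^{|F|}c_A(F\cup\{n_0\}),
\]
also for $F=\emptyset$. By translation invariance, $c_A(K)=c_B(K)$ for all $K$.
Decomposing permutations into cycles, we write $\det A_J$ as the sum of
$\prod_K(-1)^{|K|-1}c_A(K)$ over the partitions of $J$ into blocks $K$. So $A$
and $B$ have equal principal minors, and Proposition~\ref{prop:Toeplitz} gives
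$V_1\sim V_2$. The converse was noted at the end of Section~\ref{sec:irr}. \qed

\section{Further analysis and consequences}\label{sec:further}

\subsection{Free bands and symmetries}

The first statement below is an Ambarzumyan type theorem for one band. The
second says that a band has no accidental point symmetries.

\begin{corollary}
Let $V$ satisfy the assumptions on $V_1$ in Theorem~\ref{thm:irr} or in
Theorem~\ref{thm:one}.
\begin{enumerate}
\item[(a)] Let $n\in\Lambda$ and $c\in\R$. If
$E_j^V(k)=(|k+n|^2+m^2)^{\alpha/2}+c$ on a set of positive measure, then $V=c$.
\item[(b)] Let $O$ be an orthogonal map with $O\Gamma=\Gamma$. If
$E_i^V(Ok)=E_j^V(k)$ on a set of positive measure, then $V\circ O\sim V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $V_2=c$ in (a). In (b) take $V_2=V\circ O$, and note that $H_{V\circ
O}(k)$ is unitarily equivalent to $H_V(Ok)$.
\end{proof}

\subsection{Limits of the results}

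Some branching of the symbol is necessary. For $\alpha=2$ and a rectangular
lattice, the potentials $v(x_1)+w(x_2)$ and $v(-x_1)+w(x_2)$ have the same
bands, although in general they are not equivalent. For $d=1$, $m=0$ and
$\alpha=1$, the potentials $0$ and $2\pi$ on $\R/\Z$ satisfy \eqref{eq:C}.

We do not know whether Theorems~\ref{thm:one} and~\ref{thm:Bloch} hold without
the condition $\osc V<2m$. It serves to keep the negative eigenvalues apart
from the positive ones on every $\Sigma_J$. Also left open are the case
$\alpha=d=1$, the other rational orders, and irreducibility of $\B_V$ for
irrational $\alpha$.

\appendix

\section{}\label{sec:app}

\subsection{Two facts from linear algebra}

We use the following theorem of Loewy \cite{Lo}, see also \cite{CGGR}.

\begin{lemma}\label{lem:Loewy}
Let $G,G'$ be matrices over a field, indexed by a finite set $F$ with
$|F|\geq4$, and having equal principal minors. Suppose that $G$ is irreducible,
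and that $\rank G[I,F\setminus I]\geq2$ whenever $2\leq|I|\leq|F|-2$. Then
$G'=DGD^{-1}$ or $G'=DG^TD^{-1}$ for an invertible diagonal matrix $D$.
\end{lemma}

The next formula is known from the theory of matrix completion, see \cite{Ge}.
We include its short proof.

\begin{lemma}\label{lem:rank}
Let $I,I',K$ be disjoint finite sets, and let $N$ be a matrix with rows
$I\cup K$ and columns $I'\cup K$. If independent indeterminates are added to
the entries $N_{jj}$, $j\in K$, the resulting matrix has rank
\[
|K|+\min_{K'\subset K}\rank N[I\cup K',\,I'\cup(K\setminus K')].
\]
\end{lemma}

\begin{proof}
Let $K=\{j\}$, and let $\ell$ be the rank of $N[I,I']$. Both sides equal
$\ell+2$ if $N[I,j]$ is outside the column space of $N[I,I']$ and $N[j,I']$ is
outside its row space. In all other cases both sides equal $\ell+1$. This holds
over any field, so the general case follows by removing the indeterminates one
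at a time.
\end{proof}

\subsection{Toeplitz matrices with equal principal minors}

\begin{proposition}\label{prop:Toeplitz}
Let $a,b\colon\Lambda\to\C$ tend to zero at infinity, with
$a(-n)=\overline{a(n)}$ and $b(-n)=\overline{b(n)}$. If $A=(a(i-j))$ and
$B=(b(i-j))$ have equal finite principal minors, then
$b(n)=e^{in\cdot x_0}a(\pm n)$ for all $n$, with a fixed sign and a fixed
$x_0\in\R^d$.
\end{proposition}

\begin{proof}
The minors of orders one and two give $a(0)=b(0)$ and $|a|=|b|$. We may assume
that $S=\{n\neq0:a(n)\neq0\}$ is non-empty. We restrict both matrices to the
group $\Lambda_0$ generated by $S$. Every character of $\Lambda_0$ has the form
$e^{in\cdot x_0}$. A \emph{cut} of $A$ is a partition $\Lambda_0=U\cup W$ with
$|U|,|W|\geq2$ and $\rank A[U,W]\leq1$, that is,
\begin{equation}\label{eq:cut}
a(x-y)a(x'-y')=a(x-y')a(x'-y),\qquad x,x'\in U,\quad y,y'\in W.
\end{equation}
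As $A$ is Hermitian, the roles of $U$ and $W$ are symmetric.

\smallskip
\emph{Step 1: both sides of a cut are infinite.}
Suppose that $U$ is finite. If $S$ is finite, order $\Lambda_0$ by an injective
linear functional. Take $s=\max S$, $x=\max U$, $x'=\min U$, $y=x+s$ and
$y'=x'-s$. The left hand side of \eqref{eq:cut} is then $|a(s)|^2\neq0$, while
$a(x-y')=0$, a contradiction.

If $S$ is infinite, any two rows of $A[U,W]$ are non-zero and proportional. So
there are $t\in\Lambda_0\setminus\{0\}$ and $c>0$ with $|a(n+t)|=c|a(n)|$ for
all but finitely many $n$. Replacing $n$ by $-n-t$ shows that $c=1$. For large
$n\in S$, the function $|a|$ is then constant on one of the rays
$\{n\pm jt:j\geq0\}$. This contradicts the decay of $a$.

\smallskip
\emph{Step 2: if $A$ has a cut, then $\Lambda_0=\Z\gamma$ and}
\begin{equation}\label{eq:geom}
a(j\gamma)=a_1\kappa^{j-1},\qquad j\geq1,
\end{equation}
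\emph{for some $a_1\neq0$ and $\kappa\in\C$.}
For $s\in S$ let $U_s=\{x\in U:x-s\in W\}$. By \eqref{eq:cut},
\begin{equation}\label{eq:Us}
a(s)^2=a(s+x-x')\,a(s-x+x'),\qquad x,x'\in U_s .
\end{equation}
Since $a$ decays, $U_s$ is finite. Hence the symmetric difference of $U$ and
$U+s$ is finite for all $s\in S$, and so for all $s\in\Lambda_0$. Identify
$\Lambda_0$ with $\Z^l$. Only finitely many nearest neighbour edges join the
infinite sets $U$ and $W$. For $l\geq2$ the complement of a cube is connected,
so $l=1$. We may thus assume that $\Lambda_0=\Z$, $U\supset[N,\infty)$ and
$W\supset(-\infty,-N]$ for some $N\geq1$.

If $S$ is finite and $s=\max S$, then $U_s$ has at most one element by
\eqref{eq:Us}. It also meets every residue class modulo $s$. Thus $s=1$, and
\eqref{eq:geom} holds with $\kappa=0$.

Let $S$ be infinite. By \eqref{eq:cut}, $a(n)a(n+2)=a(n+1)^2$ for $n\geq2N$. So
$a(n)=a_1\kappa^{n-1}$ for these $n$, with $a_1\kappa\neq0$. Using
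\eqref{eq:cut} with $x'$ and $-y'$ large, we get $a(x-y)=a_1\kappa^{x-y-1}$ for
all $x\in U$, $y\in W$. Every $n\geq1$ is such a difference, because the
progression $n\Z$ passes from $W$ to $U$. This proves \eqref{eq:geom}.

\smallskip
\emph{Step 3: both $A$ and $B$ have cuts.}
Then $b$ also satisfies \eqref{eq:geom}, with parameters $b_1,\kappa'$ such
that $|b_1|=|a_1|$ and $|\kappa'|=|\kappa|$. After multiplying $a$ and $b$ by
characters we have $a_1=b_1>0$. The minor on $\{0,\gamma,2\gamma\}$ gives
$\Re\kappa=\Re\kappa'$. Hence $\kappa'=\kappa$ or $\kappa'=\bar\kappa$, which
is the assertion.

\smallskip
\emph{Step 4: one of the matrices, say $A$, has no cut.}
Let $F\subset\Lambda_0$ be finite, $|F|\geq4$. Consider disjoint sets
$I,I'\subset F$ with $|I|=|I'|\in\{1,2\}$. If the finite set $J\supset F$ is
large enough, then
\[
\rank A[U,J\setminus U]\geq|I|
\qquad\text{whenever }I\subset U\subset J\setminus I'.
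\]
Indeed, otherwise a diagonal argument gives a partition of $\Lambda_0$ that
separates $I$ from $I'$ and has rank less than $|I|$. For $|I|=2$ this is a
cut. For $|I|=1$ it is impossible because $S$ generates $\Lambda_0$. We fix one
$J$ for all the pairs $I,I'$.

Let $Z$ be a diagonal matrix of independent indeterminates, and put
\[
G=(A_J+Z)^{-1},\qquad G'=(B_J+Z)^{-1}.
\]
Jacobi's identity for minors of the inverse reads
\[
\det G[I,I']=\pm\frac{\det(A_J+Z)[J\setminus I',J\setminus I]}{\det(A_J+Z)} .
\]
It shows that $G$ and $G'$ have equal principal minors. Together with
Lemma~\ref{lem:rank}, it also shows that $\det G[I,I']\neq0$ for the pairs
considered above. So Lemma~\ref{lem:Loewy} applies to $G_F$ and $G'_F$.
Consequently the products of entries of $G'$ along closed walks in $F$ all
agree with those of $G$, or all agree with those of $G^T$. Substitute $t$ for
every indeterminate and let $t\to\infty$. Since $t^2G_{ij}\to-A_{ij}$ and
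$t^2G'_{ij}\to-B_{ij}$ for $i\neq j$, the same alternative holds for $B$ and
$A$.

One of the two possibilities occurs for a sequence of sets $F$ exhausting
$\Lambda_0$. Replacing $a(n)$ by $a(-n)$ if necessary, we obtain
\[
\prod_ib(s_i)=\prod_ia(s_i)\qquad\text{whenever }s_i\in S
\text{ and }\sum_is_i=0 .
\]
Therefore $s\mapsto b(s)/a(s)$ extends from $S$ to a character of $\Lambda_0$.
\end{proof}

\end{document}
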